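\documentclass[11pt,letterpaper,reqno,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\vskip.3cm\noindent\textbf{#1}}
\newcommand{\refitem}{\vskip.2cm\noindent}

\title{\scshape When Is a Threshold Disclosure Rule Optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller commits to a rule for disclosing evidence to a buyer who cannot see how profitable the sale is. Onuchic (2021) shows that optimal rules satisfy a system of threshold conditions. I determine when the converse holds. For any distribution and any demand, a rule that sometimes conceals is optimal if and only if it satisfies those conditions and the posterior after non-disclosure maximizes an explicit function of one variable. The second requirement can be dropped if demand is linear-fractional and the joint density is $(-1/4)$-concave, a class that contains all log-concave densities. Under mild further conditions the solution is then unique. Both hypotheses are sharp. The exponent $-1/4$ cannot be lowered, and for every other demand function there is a uniform distribution under which some solution of the threshold conditions is suboptimal.
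\end{abstract}

\section{Introduction}

Advisors who earn more on some sales than on others have a reason to be selective. A broker can circulate the favorable reports on a high-commission fund and the unfavorable reports on a low-commission one, and file the rest away. A client who hears nothing then cannot tell which kind of report is missing. To predict what such a client learns, or how regulation would change it, we need to know which reports the advisor chooses to withhold.

Onuchic (2021) studies this question in a model where a seller commits to a rule for disclosing or concealing evidence about an object's value, as a function of the evidence and of the object's profitability. Her main result, Theorem 1 in that paper, is that every optimal rule has a threshold structure. The thresholds are determined by two numbers, the average value and the average profitability of the concealed objects. Those averages in turn depend on the thresholds, so the theorem describes a fixed point. I call a rule that solves this fixed-point problem \emph{stationary}.

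Stationarity is a first-order condition, and the seller's problem is not concave. The theorem therefore does not say whether a given stationary rule is optimal, or whether there is only one. Parts of Onuchic's analysis of information acquisition assume uniqueness, under the name \emph{regularity}, and she verifies it for independent uniform distributions.

In this paper, I supply the converse and find its exact range. Section \ref{sec:env} describes the model. Theorem \ref{th:1} gives a necessary and sufficient condition for optimality, with no assumption on the distribution: in addition to stationarity, the buyer's posterior after non-disclosure must maximize a function $V$ of one variable. This step is a Lagrangian argument. The main results concern when the additional global condition is redundant.

Theorem \ref{th:2} shows that it is redundant if demand is a ratio of two affine functions and the joint density $f$ of value and profitability is such that $f^{-1/4}$ is convex. This covers linear demand, as well as some strictly concave and strictly convex demands, and every log-concave density, with any correlation. The theorem also gives conditions for uniqueness. In particular, regularity holds for every log-concave density supported on a rectangle.

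One would hope to remove the restriction on demand. Theorem \ref{th:3}, in section \ref{sec:sharp}, shows that this is impossible. Among all strictly increasing and differentiable demand functions, the linear-fractional ones are \emph{the only ones} for which stationarity implies optimality under all log-concave densities. The exponent $-1/4$ is also exact. An example shows that concavity or convexity of demand does not restore the converse, even when value and profitability are independent and uniform.

\subsection{Related Literature}

The closest work is Onuchic (2021), whose model and threshold formula I use.\footnote{That paper was published as Onuchic (2025). My references to its results follow the revised arXiv version.} It combines the evidence technology of Dye (1985) with commitment, as in Kamenica and Gentzkow (2011), and with the payoffs of Rayo and Segal (2010).

When the seller may use arbitrary signals, the problem is a linear program over distributions of posteriors. Duality then characterizes the optimum; see Kolotilin (2018), Dworczak and Martini (2019), and Dworczak and Kolotilin (2024), and see Malamud and Schrimpf (2021) for another approach. For the bilinear objective, Kramkov and Xu (2022), building on Rochet and Vila (1994), certify optimality with a monotone set in the plane. The upward-sloping line in my proof of Theorem \ref{th:2} plays a similar role. Their results do not apply to disclosure rules, because allowing only one pooled message destroys the linearity of the program.

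With a one-dimensional state, log-concavity is known to make first-order conditions sufficient for an optimal interval partition. See Fleischer (1964), Trushkin (1982), Mease and Nair (2006), and, in information design, Lyu, Suen and Zhang (2023). Here the state is two-dimensional, the objective is saddle-shaped, and the pooled set is not convex, so a different argument is needed.

My main tool is the inequality of Borell (1975) and Brascamp and Lieb (1976), whose use in economics goes back to Caplin and Nalebuff (1991). Dubuc (1977) studies its equality cases. I prove the case that I need directly, by the standard method based on the map of Knothe (1957). The reweighting of the prior in Lemma \ref{lem:proj} is in the spirit of Alonso and C\^amara (2016).

\section{Environment}\label{sec:env}

A seller holds evidence that an object has expected value $x\in\X=[x_{min},x_{max}]$ to a buyer. A sale earns the seller $y\in\Y=[y_{min},y_{max}]$, where $y_{min}\geqslant0$ and both intervals are nondegenerate. The pair $(x,y)$ has distribution $\mu$. The buyer never sees $y$. If the buyer's posterior mean is $\hat x$, the object sells with probability $p(\hat x)$, where the demand function $p:\X\to[0,1]$ is strictly increasing and differentiable.

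\head{Disclosure Rules.} The seller commits to a measurable probability of disclosure $d(x,y)$. It is convenient to describe a rule by its probability of \emph{concealment}, $q=1-d$, and to identify rules that agree almost surely. If $\E[q]>0$, let
$$x^{ND}=\frac{\E[qx]}{\E[q]}\qquad\text{and}\qquad y^{ND}=\frac{\E[qy]}{\E[q]}.$$
The buyer's posterior mean is $x$ after disclosure and $x^{ND}$ after non-disclosure. So the seller earns $\E[yp(x)]+G(q)$, where
$$G(q)=\E\big[q\,y\,\big(p(x^{ND})-p(x)\big)\big]$$
is the gain over full disclosure, and $G(0)=0$. A rule is \emph{optimal} if it maximizes $G$. Optimality is unaffected by rescaling $\mu$ or by an increasing affine transformation of $p$, and I sometimes omit these normalizations.

\head{Stationary Rules.} For a rule with $\E[q]>0$ and for $x\neq x^{ND}$, let
\begin{equation}\label{eq:thr}
\bar y(x)=y^{ND}\,\frac{p'(x^{ND})(x-x^{ND})}{p(x)-p(x^{ND})}.
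\end{equation}
The rule is \emph{stationary} if $\E[q]>0$ and, almost surely, it discloses when $(x-x^{ND})(y-\bar y(x))>0$ and conceals when this product is negative. These are the conditions in Onuchic's Theorem 1, with ties left unrestricted.\footnote{Ties have probability zero if $\mu$ has a density, but can matter otherwise. If $x$ is uniform on $[0,1]$, $y=1+x$ and $p(x)=x/(1+x)$, then $G\equiv0$, so even $q\equiv1/2$ is optimal.}

\head{Concavity and Linear-Fractional Demand.} For $s\in\R$, a density $f$ is \emph{$s$-concave} if it is positive on an open convex set $K\subset\X\times\Y$, vanishes elsewhere, and $f^s/s$ is concave on $K$. For $s=0$, replace $f^s/s$ with $\log f$. The class grows as $s$ falls. Thus $(-1/4)$-concavity, which means that $f^{-1/4}$ is convex on $K$, is implied by log-concavity. It holds for uniform distributions on convex sets, for truncated bivariate normals, and for truncated bivariate Student distributions with at least two degrees of freedom.

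Demand is \emph{linear-fractional} if
\begin{equation}\label{eq:mob}
p(x)=\frac{\alpha x+\beta}{r(x)},\quad\text{with } r(x)=\gamma x+\delta>0\text{ on }\X\text{ and }\Delta=\alpha\delta-\beta\gamma>0.
\end{equation}
Since $p'=\Delta/r^2$, this is the same as requiring $(p')^{-1/2}$ to be a positive affine function. Such a demand is affine if $\gamma=0$, strictly concave if $\gamma>0$, and strictly convex if $\gamma<0$.

\section{Optimal Disclosure}\label{sec:opt}

Suppose the seller wants non-disclosure to induce the posterior mean $a$, and attaches a multiplier $\lambda$ to the constraint $\E[q(x-a)]=0$. The net benefit of concealing $(x,y)$ is then
$$\ell_{a,\lambda}(x,y)=y\,[p(a)-p(x)]+\lambda(x-a).$$
Writing $t^+=\max\{t,0\}$, define
$$H(a,\lambda)=\E\big[\ell_{a,\lambda}^+\big]\qquad\text{and}\qquad V(a)=\inf_{\lambda\in\R}H(a,\lambda).$$
Every rule with $\E[q]>0$ satisfies
\begin{equation}\label{eq:weak}
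G(q)=\E\big[q\,\ell_{x^{ND},\lambda}\big]\leqslant H(x^{ND},\lambda)\quad\text{for all }\lambda.
\end{equation}
At $\lambda=y^{ND}p'(x^{ND})$, we have $\ell_{x^{ND},\lambda}=[p(x)-p(x^{ND})][\bar y(x)-y]$. So a rule is stationary exactly when \eqref{eq:weak} holds with equality at this $\lambda$. In that case $G(q)=V(x^{ND})$.

\begin{theorem}\label{th:1}
For any $\mu$ and $p$, an optimal rule exists and $\max G=\max V$. Moreover:
\begin{enumerate}
\item Full disclosure is optimal if and only if $V\equiv0$.
\item A rule with $\E[q]>0$ is optimal if and only if it is stationary and $x^{ND}$ maximizes $V$.
\item If $\mu$ has a density and $V\not\equiv0$, each maximizer of $V$ is the value of $x^{ND}$ for exactly one optimal rule.
\end{enumerate}
\end{theorem}

Proofs not given in the text are in the Appendix. Stationarity alone cannot tell a peak of $V$ from a trough. Say that $V$ has a \emph{dip} if $V(a_2)<\min\{V(a_1),V(a_3)\}$ for some $a_1<a_2<a_3$.

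\begin{lemma}\label{lem:dip}
Suppose $\mu$ has a density that is positive on an open convex set $K$ and zero elsewhere. Let $(x_0,x_1)$ be the projection of $K$ on the value axis. Then $V>0$ on $(x_0,x_1)$. If $V$ has a dip in $(x_0,x_1)$, some stationary rule is not optimal.
\end{lemma}

\subsection{Is Stationarity Enough?}

\begin{theorem}\label{th:2}
Suppose $p$ is linear-fractional and $\mu$ has a $(-1/4)$-concave density $f$. Then a rule is optimal if and only if it is stationary. There is exactly one such rule if either
\begin{enumerate}
\item[(a)] $f^{-1/4}$ is strictly convex on $K$, as when $f$ is strictly log-concave; or
\item[(b)] $p$ is concave (possibly affine) and $K$ is a product of two intervals.
\end{enumerate}
\end{theorem}

Optimal rules are stationary by Theorem \ref{th:1} and Lemma \ref{lem:dip}. I prove the converse here, and uniqueness in the Appendix.

\head{Linear Demand.} Let $p(x)=x$. For $z=(a,b)\in\R^2$, consider the quadrants
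$$N_1(z)=\{x<a,\ y>b\}\qquad\text{and}\qquad N_2(z)=\{x>a,\ y<b\}.$$
Since $\ell_{a,b}=-(x-a)(y-b)$, we have $H=I_1+I_2$, where
$$I_1(z)=\E\big[(a-x)^+(y-b)^+\big]\qquad\text{and}\qquad I_2(z)=\E\big[(x-a)^+(b-y)^+\big].$$
The function $H$ is saddle-shaped, but each of its two parts is well behaved.

\begin{lemma}\label{lem:qc}
Let $f$ be $(-1/4)$-concave, $\varphi=f^{-1/4}$, and $j\in\{1,2\}$. Then $I_j$ is quasi-concave on $\R^2$.

Suppose further that $I_j$ takes the same positive value at $z$, at $z'$, and at their midpoint. Then for some $\kappa>0$, the map $S(\omega)=z'+\kappa(\omega-z)$ sends $K\cap N_j(z)$ onto $K\cap N_j(z')$. For each $\omega\in K\cap N_j(z)$, we have $\varphi(S\omega)=\kappa\varphi(\omega)$, and $\varphi$ is affine on the segment from $\omega$ to $S\omega$.
\end{lemma}

Take a stationary rule $q$ and let $z=(a,b)=(x^{ND},y^{ND})$. The rule conceals exactly on $N_1(z)\cup N_2(z)$, and $G(q)=H(z)$. By dominated convergence, each $I_j$ is continuously differentiable, with
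$$\nabla I_j(z)=\E\big[(y-b,\ x-a)\,\mathbf 1_{N_j(z)}\big].$$
Because $z$ is the mean of the concealed set, the two gradients sum to zero. Because that set has positive probability, $\nabla I_1(z)=-\nabla I_2(z)=(A,-B)$ with $A,B>0$. The upward-sloping line
$$L=\{z+t(B,A):t\in\R\}$$
is therefore tangent at $z$ to the level curves of \emph{both} $I_1$ and $I_2$. It follows that
\begin{equation}\label{eq:line}
I_j(z')\leqslant I_j(z)\quad\text{for all }z'\in L\text{ and }j=1,2.
\end{equation}
Indeed, if $I_j(z')>I_j(z)$, the same is true at $z''=z'-\eps\nabla I_j(z)$ for small $\eps>0$. Quasi-concavity then requires $\nabla I_j(z)\cdot(z''-z)\geqslant0$, but this product equals $-\eps|\nabla I_j(z)|^2$.

Now take any rule $q'$ with $\E[q']>0$. Since $L$ is not vertical, it contains a point $z'$ whose first coordinate is $x^{ND}(q')$. By \eqref{eq:weak} and \eqref{eq:line},
\begin{equation}\label{eq:chain}
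G(q')\leqslant I_1(z')+I_2(z')\leqslant I_1(z)+I_2(z)=G(q).
\end{equation}
Also $G(q)\geqslant0=G(0)$. So $q$ is optimal.

\head{Nonlinear Demand.} The remaining cases reduce to the linear one.

\begin{lemma}\label{lem:proj}
Let $p$ satisfy \eqref{eq:mob}, and define $\Phi(x,y)=(p(x),\,y/r(x))$. Let $\tilde\mu$ be the image under $\Phi$ of the measure $r(x)\,d\mu$.
\begin{enumerate}
\item A rule $q$ yields the same gain under $(p,\mu)$ as $q\circ\Phi^{-1}$ does under linear demand and $\tilde\mu$. One is stationary if and only if the other is.
\item If $\mu$ has a $(-1/4)$-concave density $f$, then $\tilde\mu$ has a $(-1/4)$-concave density $\tilde f$. If $f^{-1/4}$ is strictly convex, so is $\tilde f^{-1/4}$.
\end{enumerate}
\end{lemma}

This completes the proof that stationary rules are optimal. Uniqueness does need some additional condition. Let demand be linear and $\mu$ uniform on the part of the unit square where $|y-x|<\eps$. Then for every $a\in(\eps,1-\eps)$, concealing on $N_1(a,a)\cup N_2(a,a)$ is stationary, and hence optimal.

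\begin{corollary}[to Theorem \ref{th:2}]\label{cor:reg}
Suppose $\mu$ has a $(-1/4)$-concave density and $K$ is a product of intervals. Then exactly one pair $(\hat x,\hat y)$ satisfies
$$\E\big[(x,y)\,\big|\,(x-\hat x)(y-\hat y)<0\big]=(\hat x,\hat y),$$
and it gives the thresholds of the unique optimal rule under affine demand. If the density is symmetric about its mean, then $(\hat x,\hat y)=(\E[x],\E[y])$.
\end{corollary}

The first statement holds because solutions of this equation correspond to stationary rules under affine demand. The second holds because the mean is then a solution. Corollary \ref{cor:reg} derives Onuchic's regularity assumption from primitives, without independence or symmetry.

\section{Other Demands and Distributions}\label{sec:sharp}

Neither hypothesis of Theorem \ref{th:2} can be relaxed. No smoothness of $p$ is assumed here beyond that in section \ref{sec:env}.

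\begin{theorem}\label{th:3}
Fix a demand function $p$ and a number $s\in\R$. The following are equivalent:
\begin{enumerate}
\item Under every $s$-concave density on $\X\times\Y$, every stationary rule is optimal.
\item $p$ is linear-fractional and $s\geqslant-1/4$.
\end{enumerate}
If $p$ is not linear-fractional, some stationary rule is suboptimal under the uniform distribution on some trapezoid.
\end{theorem}

Here is the idea, for smooth $p$ with $p'>0$. Put density $g(x)$ on a thin strip of half-width $\eps w(x)$ around a line $y=\eta(x)$, and suppose $(\eta p)''>0$. The seller then conceals only evidence close to $x^{ND}$, and the Appendix shows that
\begin{equation}\label{eq:asym}
\frac{V(a)}{\eps^4}\ \to\ \frac{g(a)\,w(a)^4}{12\,W_\eta(a)^2},\qquad\text{where }\psi=(p')^{-1/2}\text{ and }W_\eta=\eta'\psi-\eta\psi'.
\end{equation}
The fourth power explains the exponent $-1/4$. As for demand, with $g$ constant, the right side is free of dips for all affine $w$ only if $\sqrt{W_\eta}$ is convex. But $W_\eta'=-\eta\psi''$. Wherever $\psi''\neq0$, we can choose $\eta$ so that $W_\eta$ crosses zero with nonzero slope, and then its square root is not convex. So $\psi$ must be affine.

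\subsection{An Example}

The distributions just described are concentrated near a line. The next result shows that the converse can also fail under full support and independence, with demand of either curvature.

\begin{proposition}\label{pr:ex}
Let $x$ and $y$ be independent and uniform on $[0,1]$. There is a strictly concave demand function under which some stationary rule is not optimal. There is also a strictly convex one.
\end{proposition}

In both cases demand is nearly linear at $x=1/2$ and bends sharply nearby. The stationary rule has $x^{ND}=y^{ND}=1/2$, and the seller gains by shifting its profitability threshold for good news.

\section{Discussion}

\head{Computation.} Under the hypotheses of Theorem \ref{th:2}, any solution of the two equations for $(x^{ND},y^{ND})$ solves the seller's problem. Outside those hypotheses, the converse may still hold for a particular pair $(p,\mu)$, and Theorem \ref{th:1} provides the test.

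\head{Unrestricted Signals.} The calculation behind Lemma \ref{lem:proj} applies message by message. For any signal $\mathcal S$, the posterior mean of $\tilde x=p(x)$ under $\tilde\mu$ is $p(\E[x\mid\mathcal S])$, and the seller's payoff is the same in the two problems. So the unrestricted problem of Rayo and Segal (2010) with linear-fractional demand is a linear-demand problem with prior proportional to $\tilde\mu$. The characterization of Kramkov and Xu (2022) therefore extends to those demands.

\section*{References}

\refitem Alonso, R. and O. C\^amara. (2016) ``Bayesian Persuasion with Heterogeneous Priors.'' \emph{Journal of Economic Theory}, \textbf{165}: 672--706.

\refitem Borell, C. (1975) ``Convex Set Functions in $d$-Space.'' \emph{Periodica Mathematica Hungarica}, \textbf{6}: 111--136.

\refitem Brascamp, H. J. and E. H. Lieb. (1976) ``On Extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler Theorems, Including Inequalities for Log Concave Functions, and with an Application to the Diffusion Equation.'' \emph{Journal of Functional Analysis}, \textbf{22}: 366--389.

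\refitem Caplin, A. and B. Nalebuff. (1991) ``Aggregation and Imperfect Competition: On the Existence of Equilibrium.'' \emph{Econometrica}, \textbf{59}: 25--59.

\refitem Dubuc, S. (1977) ``Crit\`eres de convexit\'e et in\'egalit\'es int\'egrales.'' \emph{Annales de l'Institut Fourier}, \textbf{27}: 135--165.

\refitem Dworczak, P. and A. Kolotilin. (2024) ``The Persuasion Duality.'' \emph{Theoretical Economics}, \textbf{19}: 1701--1755.

\refitem Dworczak, P. and G. Martini. (2019) ``The Simple Economics of Optimal Persuasion.'' \emph{Journal of Political Economy}, \textbf{127}: 1993--2048.

\refitem Dye, R. A. (1985) ``Disclosure of Nonproprietary Information.'' \emph{Journal of Accounting Research}, \textbf{23}: 123--145.

\refitem Fleischer, P. E. (1964) ``Sufficient Conditions for Achieving Minimum Distortion in a Quantizer.'' \emph{IEEE International Convention Record}: 104--111.

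\refitem Kamenica, E. and M. Gentzkow. (2011) ``Bayesian Persuasion.'' \emph{American Economic Review}, \textbf{101}: 2590--2615.

\refitem Knothe, H. (1957) ``Contributions to the Theory of Convex Bodies.'' \emph{Michigan Mathematical Journal}, \textbf{4}: 39--52.

\refitem Kolotilin, A. (2018) ``Optimal Information Disclosure: A Linear Programming Approach.'' \emph{Theoretical Economics}, \textbf{13}: 607--635.

\refitem Kramkov, D. and Y. Xu. (2022) ``An Optimal Transport Problem with Backward Martingale Constraints Motivated by Insider Trading.'' \emph{Annals of Applied Probability}, \textbf{32}: 294--326.

\refitem Lyu, Q., W. Suen and Y. Zhang. (2023) ``Coarse Information Design.'' arXiv:2305.18020.

\refitem Malamud, S. and A. Schrimpf. (2021) ``Persuasion by Dimension Reduction.'' arXiv:2110.08884.

\refitem Mease, D. and V. N. Nair. (2006) ``Unique Optimal Partitions of Distributions and Connections to Hazard Rates and Stochastic Ordering.'' \emph{Statistica Sinica}, \textbf{16}: 1299--1312.

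\refitem Onuchic, P. (2021) ``Advisors with Hidden Motives.'' arXiv:2103.07446.

\refitem Onuchic, P. (2025) ``Advisors with Hidden Motives.'' \emph{Games and Economic Behavior}, \textbf{153}: 431--450.

\refitem Rayo, L. and I. Segal. (2010) ``Optimal Information Disclosure.'' \emph{Journal of Political Economy}, \textbf{118}: 949--987.

\refitem Rochet, J.-C. and J.-L. Vila. (1994) ``Insider Trading without Normality.'' \emph{Review of Economic Studies}, \textbf{61}: 131--152.

\refitem Saks, S. (1937) \emph{Theory of the Integral}, second edition. Monografie Matematyczne.

\refitem Trushkin, A. V. (1982) ``Sufficient Conditions for Uniqueness of a Locally Optimal Quantizer for a Class of Convex Error Weighting Functions.'' \emph{IEEE Transactions on Information Theory}, \textbf{28}: 187--198.

\section*{Appendix}

\subsection*{Proof of Theorem \ref{th:1}}

The set of rules is convex and weak$^*$ compact in $L^\infty(\mu)$. The gain is a continuous function of the four moments $\E[q]$, $\E[qx]$, $\E[qy]$ and $\E[qyp(x)]$; continuity at $\E[q]=0$ follows from $|G(q)|\leqslant y_{max}\E[q]$. So an optimal rule exists.

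Fix $a\in\X$. Let $Z$ be the compact convex set of pairs
$$\big(\E[q(x-a)],\ \E[qy(p(a)-p(x))]\big)$$
obtained as $q$ varies. Then $H(a,\lambda)=\max_{(t_1,t_2)\in Z}(\lambda t_1+t_2)$. Let $v=\max\{t_2:(0,t_2)\in Z\}$, so that $0\leqslant v\leqslant V(a)$. For any $v'>v$, strict separation of $(0,v')$ from $Z$ gives numbers $c_1,c_2$ with $c_1t_1+c_2t_2<c_2v'$ on $Z$. Since $Z$ contains the origin, $c_2>0$. So $H(a,c_1/c_2)<v'$, and thus $V(a)=v$.

A rule attaining $v$ either discloses fully or has $x^{ND}=a$. In both cases its gain is $V(a)$. Together with \eqref{eq:weak}, this proves $\max G=\max V$. Part 1 follows because $V\geqslant0$.

For part 2, let $q$ be optimal with $\E[q]>0$. Write $a=x^{ND}$ and $\lambda=y^{ND}p'(a)$. For any rule $q'$, let $q_\eps=q+\eps(q'-q)$. The derivative of $x^{ND}(q_\eps)$ at $\eps=0$ is $\E[(q'-q)(x-a)]/\E[q]$. Hence
$$0\geqslant\frac{d}{d\eps}G(q_\eps)\Big|_{\eps=0}=\E\big[(q'-q)\,\ell_{a,\lambda}\big].$$
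Taking $q'=\mathbf 1\{\ell_{a,\lambda}>0\}$ shows that $q$ is stationary. A stationary rule has gain $V(x^{ND})$, so it is optimal if and only if $x^{ND}$ maximizes $V$.

For part 3, we have seen that each maximizer $a$ is induced by some optimal rule $q$. Let $\lambda=y^{ND}(q)p'(a)$. If $q'$ is optimal and also induces $a$, then $\E[q'\ell_{a,\lambda}]=G(q')=G(q)=H(a,\lambda)$. The set $\{\ell_{a,\lambda}=0\}$ is the union of a vertical line and a graph, so it is null. Hence $q'=\mathbf 1\{\ell_{a,\lambda}>0\}=q$. \qed

\subsection*{Proof of Lemma \ref{lem:dip}}

The function $H$ is continuous, and $H(a,\lambda)\to\infty$ as $|\lambda|\to\infty$, locally uniformly in $a\in(x_0,x_1)$. So on this interval the infimum defining $V$ is attained and $V$ is continuous.

Suppose $H(a,\lambda)=0$. Then $\ell_{a,\lambda}\leqslant0$ on $K$, with equality at $x=a$. So the derivative of $\ell_{a,\lambda}$ in $x$ at $x=a$, which is $\lambda-yp'(a)$, vanishes for an interval of values of $y$. This forces $\lambda=0$. But then $\ell_{a,\lambda}>0$ at the points of $K$ with $x<a$, a contradiction. Thus $V>0$.

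Given a dip, let $a$ minimize $V$ on $[a_1,a_3]$, and let $\lambda$ minimize $H(a,\cdot)$. The point $a$ is interior, and $H(a',\lambda)\geqslant V(a')\geqslant H(a,\lambda)$ for $a'$ near $a$. Put $q=\mathbf 1\{\ell_{a,\lambda}>0\}$. Since $\{\ell_{a,\lambda}=0\}$ is null, dominated convergence shows that $H$ has both partial derivatives at $(a,\lambda)$, and they must vanish:
$$\E[q(x-a)]=0\qquad\text{and}\qquad\E[q(yp'(a)-\lambda)]=0.$$
As $V(a)>0$, we have $\E[q]>0$. So $x^{ND}=a$ and $\lambda=y^{ND}p'(a)$. The rule is stationary, and its gain is $V(a)<V(a_1)$. \qed

\subsection*{Proof of Lemma \ref{lem:qc}}

First, $f$ is bounded. Otherwise $\varphi(\omega_n)\to0$ for some $\omega_n\in K$. Integrating $f$ over $\frac12(\omega_n+K)\subset K$ and using convexity of $\varphi$ gives
$$\int_Kf\geqslant4\int_K[\varphi(\omega_n)+\varphi]^{-4}\ \to\ 4\int_Kf,$$
which is impossible.

After reflecting an axis, it suffices to treat $I(z)=\int_0^\infty\!\int_0^\infty uv\,f(z+(u,v))\,du\,dv$. Take $z_0,z_1$ with $0<I(z_0)\leqslant I(z_1)$, and put $c=I(z_1)/I(z_0)$. For $t\in[0,1]$ and $\zeta=(u,v)$, define
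$$z_t=(1-t)z_0+tz_1,\quad C_t=\{\zeta\in(0,\infty)^2:z_t+\zeta\in K\},\quad F_t(\zeta)=\frac{uv}{\varphi(z_t+\zeta)^4}.$$

The functions $F_0$ and $F_1$ are bounded, positive and continuous on the bounded open convex sets $C_0$ and $C_1$. Their $u$-marginals are therefore positive and continuous on open intervals. Let $T_1(u)$ be the increasing $C^1$ map that carries the marginal of $cF_0$ to that of $F_1$. For each $u$, let $T_2(u,\cdot)$ be the increasing $C^1$ map that carries the conditional distribution of $F_0$ at $u$ to that of $F_1$ at $T_1(u)$. Then $T=(T_1,T_2)$ is a bijection from $C_0$ to $C_1$, and
\begin{equation}\label{eq:jac}
F_1(T\zeta)\,T_1'\,\partial_vT_2=c\,F_0(\zeta).
\end{equation}

Fix $t\in(0,1)$. By convexity of $K$, the map $T^t\zeta=(1-t)\zeta+tT\zeta$ sends $C_0$ into $C_t$. Changing variables first in $v$ and then in $u$ gives
$$I(z_t)\geqslant\int_{C_0}\frac{Q(\zeta)}{\varphi(z_t+T^t\zeta)^4}\,d\zeta,$$
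where
$$Q=[(1-t)u+tT_1]\,[(1-t)v+tT_2]\,[1-t+tT_1']\,[1-t+t\,\partial_vT_2].$$
Using in turn the concavity of the geometric mean, equation \eqref{eq:jac}, and the convexity of $\varphi$ together with $c\geqslant1$,
\begin{align*}
Q^{1/4}&\geqslant(1-t)(uv)^{1/4}+t\,(T_1T_2T_1'\,\partial_vT_2)^{1/4}\\
&=F_0(\zeta)^{1/4}\big[(1-t)\varphi(z_0+\zeta)+t\,c^{1/4}\varphi(z_1+T\zeta)\big]\\
&\geqslant F_0(\zeta)^{1/4}\,\varphi(z_t+T^t\zeta).
\end{align*}
Hence $I(z_t)\geqslant\int_{C_0}F_0=I(z_0)$. Since $I\geqslant0$, this proves quasi-concavity.

If $I(z_0)=I(z_{1/2})=I(z_1)>0$, then $c=1$ and both inequalities in the last display are equalities almost everywhere, with $t=1/2$. The first equality requires $(T_1,T_2,T_1',\partial_vT_2)$ to be proportional to $(u,v,1,1)$. So $T_1'=T_1/u$, which gives $T_1=\kappa u$ for a constant $\kappa>0$, and then $T_2=\kappa v$ almost everywhere. The open convex sets $C_1$ and $\kappa C_0$ agree up to a null set, so they coincide. Equation \eqref{eq:jac} becomes $\varphi(z_1+\kappa\zeta)=\kappa\varphi(z_0+\zeta)$. The second equality says that $\varphi$ is affine between these two points. By continuity of $\varphi$, both conclusions hold for every $\zeta\in C_0$. \qed

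\subsection*{Proof of Lemma \ref{lem:proj}}

Write $(\tilde x,\tilde y)=\Phi(x,y)$ and $m=\E[q]$. Under $\tilde\mu$, the integrals of $q$, $q\tilde x$ and $q\tilde y$ are
$$m\,r(x^{ND}),\qquad m\,(\alpha x^{ND}+\beta),\qquad m\,y^{ND}.$$
So $(\tilde x^{ND},\tilde y^{ND})=\Phi(x^{ND},y^{ND})$. The gain in the linear problem is
$$\int q\,\tilde y\,(\tilde x^{ND}-\tilde x)\,d\tilde\mu=\E\big[qy(p(x^{ND})-p(x))\big]=G(q).$$
Since $p(x)-p(a)=\Delta(x-a)/(r(x)r(a))$, formula \eqref{eq:thr} becomes $\bar y(x)=y^{ND}r(x)/r(x^{ND})$. Thus $(x-x^{ND})(y-\bar y(x))$ has the same sign as $(\tilde x-\tilde x^{ND})(\tilde y-\tilde y^{ND})$. This proves part 1.

The Jacobian determinant of $\Phi$ is $\Delta/r^3$, so $\tilde f\circ\Phi=fr^4/\Delta$. With $\varphi=f^{-1/4}$ and $\tilde\varphi=\tilde f^{-1/4}$, this reads $\tilde\varphi\circ\Phi=\Delta^{1/4}\varphi/r$. Let $\omega_t=(1-t)\omega_0+t\omega_1$ be a segment in $K$, and let $r_t$ be the value of $r$ at $\omega_t$. Because $r$ and $r\Phi$ are affine,
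$$\Phi(\omega_t)=(1-t')\Phi(\omega_0)+t'\Phi(\omega_1),\qquad\text{where }t'=tr_1/r_t.$$
As $t$ ranges over $(0,1)$, so does $t'$. Hence $\Phi(K)$ is convex. Dividing the inequality $\varphi(\omega_t)\leqslant(1-t)\varphi(\omega_0)+t\varphi(\omega_1)$ by $r_t$ gives the convexity inequality for $\tilde\varphi$ with weight $t'$. It is strict if the original one is. \qed

\subsection*{Proof of Theorem \ref{th:2}}

Only uniqueness remains. Apply Lemma \ref{lem:proj} and drop the tildes, so that demand is linear. Let $q$ and $q'$ be optimal, with $z=(a,b)$ and $z'=(a',b')\in L$ as in \eqref{eq:chain}. Equality holds throughout \eqref{eq:chain}. So $q'$ conceals exactly on $N_1(z')\cup N_2(z')$, and it suffices to show $z'=z$.

By \eqref{eq:line}, we also have $I_j(z')=I_j(z)>0$ for $j=1,2$. By \eqref{eq:line} and quasi-concavity, $I_j$ takes this same value at the midpoint. Lemma \ref{lem:qc} then supplies maps $S_j$ with ratios $\kappa_j$.

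In case (a), $\varphi$ is not affine on any nondegenerate segment. So $S_1$ fixes an open set of points, and $z'=z$.

In case (b), note that $z\in K$, since $z$ is the mean of a distribution on the open convex set $K$. For small $\eps>0$, the points $z'+\kappa_1\eps(-1,1)$ and $z'+\kappa_2\eps(1,-1)$ are therefore in $K$, and so $z'\in K$. Letting $\omega\to z$ in $\varphi(S_j\omega)=\kappa_j\varphi(\omega)$ gives $\kappa_1=\kappa_2=\varphi(z')/\varphi(z)$. Call this number $\kappa$.

Concavity of $p$ means that $r$ is nondecreasing. So the transformed rectangle $K$ lies over an interval $(x_0,x_1)$, between the graphs of two nonincreasing functions. Consequently $K\cap N_1(z)$ projects onto $(x_0,a)$, and $K\cap N_2(z)$ projects onto $(a,x_1)$. The same is true for $z'$, with $a'$ in place of $a$. Hence
$$a'-x_0=\kappa(a-x_0)\qquad\text{and}\qquad x_1-a'=\kappa(x_1-a).$$
Adding gives $\kappa=1$, so $a'=a$. Both points lie on $L$, so $z'=z$. \qed

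\subsection*{Proof of Theorem \ref{th:3}}

Statement 2 implies statement 1 by Theorem \ref{th:2}. For the other direction, I first compute $V$ on thin strips.

Call an affine function $\eta$ \emph{admissible} on an interval $J\subset\X$ if $\eta(J)\subset\operatorname{int}\Y$. A line of any slope through an interior point of $\X\times\Y$ is admissible near that point. Let $J$ be compact and $\eta$ admissible. Let $w$ be affine and $g$ continuous, both positive on $J$. For small $\eps>0$, let $V_\eps$ be the function $V$ for the unnormalized density $g(x)$ on the trapezoid
$$K_\eps=\{(x,y):x\in\operatorname{int}J,\ |y-\eta(x)|<\eps w(x)\}.$$
Write $\pi=\eta p$ and $D_a(x)=\pi(x)-\pi(a)-\pi'(a)(x-a)$.

\begin{lemma}\label{lem:strip}
Let $a\in\operatorname{int}J$.
\begin{enumerate}
\item If $D_a\geqslant0$ on $J$, then $V_\eps(a)=O(\eps^2)$. Otherwise $\liminf_{\eps\to0}V_\eps(a)/\eps>0$.
\item If $D_a>0$ on $J\setminus\{a\}$ and $2D_a(x)/(x-a)^2\to c\in(0,\infty]$ as $x\to a$, then
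$$\lim_{\eps\to0}\frac{V_\eps(a)}{\eps^4}=\frac{g(a)\,w(a)^4\,p'(a)^3}{3c^2}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute $y=\eta(x)+\eps v$ and $\lambda=\eta(a)p'(a)+\sigma$. Then
$$H(a,\lambda)=\eps\int_J\int_{-w(x)}^{w(x)}\Big(\sigma(x-a)-D_a(x)-\eps v\,[p(x)-p(a)]\Big)^+g(x)\,dv\,dx.$$
Uniformly in $\sigma$, the ratio $H/\eps$ is within $O(\eps)$ of
$$\int_J\big(\sigma(x-a)-D_a(x)\big)^+\,2w(x)g(x)\,dx.$$
If $D_a\geqslant0$, this integral vanishes at $\sigma=0$. Otherwise it is positive at $\sigma=0$. It is also positive at every $\sigma\neq0$, because $D_a(x)=o(|x-a|)$. Being continuous in $\sigma$ and tending to infinity with $|\sigma|$, it then has a positive minimum. This proves part 1.

For part 2, replace $\sigma$ with $\eps\sigma$ and put $x=a+\eps t$. On $J$ we have $D_a(x)\geqslant c_0(x-a)^2$ and $|p(x)-p(a)|\leqslant c_1|x-a|$, for some $c_0,c_1>0$. So for fixed $\sigma$, the expression in large parentheses, divided by $\eps^2$, is at most $c_2|t|-c_0t^2$ for a constant $c_2$. For $t\neq0$ it converges to $(\sigma-p'(a)v)t-ct^2/2$. Now use dominated convergence and the identity $\int_\R(kt-ct^2/2)^+dt=2|k|^3/(3c^2)$ to get
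$$\frac{H}{\eps^4}\ \to\ \frac{2g(a)}{3c^2}\int_{-w(a)}^{w(a)}|\sigma-p'(a)v|^3\,dv.$$
If $c=\infty$, the limit is zero and we are done. Otherwise the limit is convex and even in $\sigma$, and tends to infinity with $|\sigma|$. Since $H$ is convex in $\sigma$, the minima converge to the value of the limit at $\sigma=0$, which is the stated number.
\end{proof}

Where $p$ is $C^2$ and $p'>0$, we have $\pi''=2\eta'p'+\eta p''=2\psi^{-3}W_\eta$, with $\psi$ and $W_\eta$ as in \eqref{eq:asym}. So when $\pi''>0$ on $J$, part 2 of the lemma is formula \eqref{eq:asym}.

\head{The exponent.} Suppose $p$ is linear-fractional and $s<-1/4$. Put $k=-1/s\in(0,4)$. Since $\psi$ is affine, $W_\eta$ is constant. Choose a line steep enough that $W_\eta>0$, admissible on a short interval $J$ centered at some $a_2$. With $t=x-a_2$, let
$$w=1+kt\qquad\text{and}\qquad g=(1+4t)^{-k}.$$
Then $g^s$ is affine, so the density is $s$-concave. Also $\log(gw^4)=2k(4-k)t^2+O(t^3)$ has a strict local minimum at $t=0$. By \eqref{eq:asym}, $V_\eps$ has a dip for small $\eps$. By Lemma \ref{lem:dip}, statement 1 fails.

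\head{The demand function.} Uniform densities on trapezoids are $s$-concave for every $s$. It therefore remains to prove that if stationary rules are optimal under all such densities, then $p$ is linear-fractional. From now on $g=1$, and by Lemma \ref{lem:dip} we may assume that \emph{no $V_\eps$ has a dip in $\operatorname{int}J$}.

\begin{claim}\label{cl:1}
Let $\eta$ be admissible and $p'>0$ on an open interval $J_0$. Suppose $\pi-c_0x^2$ is convex on $J_0$ for some $c_0>0$. Then $p$ is $C^2$ and $\sqrt{W_\eta}$ is convex on $J_0$.
\end{claim}

\begin{proof}
A differentiable convex function is $C^1$, so $\pi'$ and $p'$ are continuous. Let $E\subset J_0$ be the set of points at which the increasing function $\pi'$ has a derivative, finite or infinite. On $E$ define $h=(\pi'')^{1/2}(p')^{-3/4}\in(0,\infty]$. This function is defined and finite almost everywhere.

Take $a_1<a_2<a_3$ in $E$, with $h(a_1)$ and $h(a_3)$ finite. Let $w$ be the affine function that agrees with $h$ at $a_1$ and $a_3$, and let $J$ be slightly larger than $[a_1,a_3]$. By Lemma \ref{lem:strip},
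$$V_\eps(a_i)/\eps^4\to\tfrac13\big(w(a_i)/h(a_i)\big)^4,\qquad i=1,2,3.$$
As there is no dip, $h(a_2)\leqslant w(a_2)$. Hence $h$ is finite on all of $E$, and is the restriction of a convex function on $J_0$.

By de la Vall\'ee Poussin's theorem (Saks 1937, Chapter IV, \S9), the singular part of a continuous increasing function is carried by the points where its derivative is $+\infty$. The function $\pi'$ has no such points, so it is locally absolutely continuous. Its derivative agrees almost everywhere with the continuous function $h^2(p')^{3/2}$. So $\pi$ and $p$ are $C^2$, and $h^2=2W_\eta$.
\end{proof}

\begin{claim}\label{cl:2}
Let $\eta$ be admissible and $p'>0$ on an open interval $J_0$. If $\eta p$ is convex on $J_0$, then $\psi$ is affine on $J_0$.
\end{claim}

\begin{proof}
Again $p$ is $C^1$. Fix $a\in J_0$ and let $\tilde\eta(x)=\eta(x)+x-a$, which is admissible near $a$. In the sense of distributions,
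$$(\tilde\eta p)''=\frac{\tilde\eta}{\eta}\,(\eta p)''+\frac{2\eta(a)\,p'}{\eta}.$$
So Claim \ref{cl:1} applies to $\tilde\eta$ near $a$. It shows that $p$ is $C^2$ and $W_{\tilde\eta}$ is Lipschitz near $a$. Therefore $\psi'=(\tilde\eta'\psi-W_{\tilde\eta})/\tilde\eta$ is Lipschitz near $a$. Thus $\psi'$ is locally Lipschitz on $J_0$, and it suffices to show that $\psi''=0$ wherever it exists.

Suppose $\psi''(a)\neq0$. Choose a line $\hat\eta$, admissible near $a$, with slope such that $W_{\hat\eta}(a)=0$. Then $W_{\hat\eta}'(a)=-\hat\eta(a)\psi''(a)\neq0$, so $W_{\hat\eta}>0$ on a one-sided neighborhood of $a$. Claim \ref{cl:1} applies to the relatively compact subintervals of that neighborhood, so $\sqrt{W_{\hat\eta}}$ is convex there. It is continuous and vanishes at $a$. Hence $W_{\hat\eta}(x)=O((x-a)^2)$ on that side, contradicting $W_{\hat\eta}'(a)\neq0$.
\end{proof}

\begin{claim}\label{cl:3}
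There is an open interval on which $p'>0$ and $\psi$ is affine.
\end{claim}

\begin{proof}
First, some admissible $\eta$ makes $\pi=\eta p$ non-concave. To see this, start with any admissible line. If $\pi$ is concave, then $p$ is $C^1$ and almost everywhere twice differentiable on that line's interval. Pick a point of twice differentiability with $p'>0$. A steep enough line has $2\eta'p'+\eta p''>0$ at this point, and the corresponding $\pi$ is not concave near it.

A non-concave $\pi$ falls below its chord on some compact interval $J$. At a point $a\in\operatorname{int}J$ where it is farthest below, $D_a\geqslant0$ on $J$. Suppose there were interior points $a_1<a<a_3$ with $D_{a_1}$ and $D_{a_3}$ each negative somewhere on $J$. Then part 1 of Lemma \ref{lem:strip} would give a dip. So on one side of $a$ every tangent line lies below $\pi$, and $\pi$ is convex there. On that side $p$ is $C^1$ and strictly increasing, so $p'>0$ on a subinterval. Apply Claim \ref{cl:2}.
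\end{proof}

To finish, let $(\underline a,\overline a)$ be a maximal interval as in Claim \ref{cl:3}. Since $p$ is bounded and $p'=\psi^{-2}$, the affine function $\psi$ has positive limits at both endpoints. By the mean value theorem, $p'=\psi^{-2}>0$ at the endpoints as well.

Suppose $\overline a<x_{max}$. Choose $\eta$ admissible near $\overline a$, and steep enough that the constant $W_\eta$ is positive on $(\underline a,\overline a)$. Fix $x_0<a_1<a_2$ in $(\underline a,\overline a)$, close to $\overline a$. The function $\pi$ is strictly convex on $[x_0,\overline a]$. So if $x_1>\overline a$ is close enough to $\overline a$, then $D_{a_i}>0$ on $J\setminus\{a_i\}$ for $i=1,2$, where $J=[x_0,x_1]$.

Take $w$ strictly decreasing. By part 2 of Lemma \ref{lem:strip}, $V_\eps(a_2)<V_\eps(a_1)=O(\eps^4)$ for small $\eps$. As there is no dip, part 1 implies $D_a\geqslant0$ on $J$ for every $a\in(a_2,x_1)$. So $\pi$ is convex near $\overline a$. Then $p'$ is continuous, and hence positive, near $\overline a$. By Claim \ref{cl:2}, $\psi$ is affine near $\overline a$, which contradicts maximality.

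Thus $\overline a=x_{max}$, and by the symmetric argument $\underline a=x_{min}$. So $(p')^{-1/2}$ is positive and affine on $\X$, and $p$ is linear-fractional. \qed

\subsection*{Proof of Proposition \ref{pr:ex}}

Fix a small $c>0$. For $t\in[0,1/2]$, define
$$P(t)=\tfrac23t+\tfrac c3\tanh(t/c)\qquad\text{and}\qquad R(t)=t\,\chi\big(P(t)/t\big),\quad\text{where }\chi(k)=\frac{k}{2k-1},$$
with $R(0)=0$. The function $P$ is increasing and strictly concave, with $2t/3\leqslant P\leqslant t$. On $(1/2,\infty)$, the function $\chi$ is convex and strictly decreasing. So $(t,P)\mapsto t\chi(P/t)$ is jointly convex and strictly decreasing in $P$, which makes $R$ strictly convex. Both $P$ and $R$ equal $t+O(t^3)$ near zero, so $R$ is increasing too. Also $R\leqslant2t$ and $t/P+t/R=2$.

For the concave case, set $p(\frac12+t)=P(t)$ and $p(\frac12-t)=-R(t)$. For the convex case, exchange $P$ and $R$. In both cases $p$ is strictly increasing and differentiable, with $p(\frac12)=0$ and $p'(\frac12)=1$. Below, upper signs refer to the concave case and lower signs to the convex case.

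Let $\rho(t)=\frac12(t/P(t)-1)$. Then $\rho\in[0,1/4]$. For $t\geqslant4c$ we have $P\leqslant3t/4$, so $\rho\geqslant1/6$. With $x^{ND}=y^{ND}=1/2$, formula \eqref{eq:thr} gives
$$\bar y(\tfrac12+t)=\tfrac12\pm\rho(t)\qquad\text{and}\qquad\bar y(\tfrac12-t)=\tfrac12\mp\rho(t).$$
The resulting concealed set is symmetric about $(\frac12,\frac12)$. So it defines a stationary rule $q$.

Let $\Lambda=\int_{4c}^{1/2}dt/t$ and $\theta(t)=\sqrt\Lambda\pm1/t$. Define $q'$ by adding $\eps\theta(t)$ to the threshold at $x=\frac12+t$, for $t\in[4c,\frac12]$. With all integrals taken over this range, put
$$A=\int\theta t\,dt,\qquad B=\pm\int\theta\rho\,dt,\qquad C=\int\theta^2p(\tfrac12+t)\,dt.$$
Write $a'=x^{ND}(q')$ and $\ell=\ell_{1/2,1/2}$. As $\eps\to0$ with $c$ fixed,
$$a'-\tfrac12=\frac{\eps A}{\E[q]}+O(\eps^2),\quad\E[q'(y-\tfrac12)]=\eps B+O(\eps^2),\quad\E[(q'-q)\ell]=-\frac{\eps^2C}{2}.$$
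Moreover $\ell_{a',1/2}=\ell+(a'-\frac12)(y-\frac12)+O(\eps^3)$. The equality in \eqref{eq:weak} therefore gives
$$G(q')-G(q)=\eps^2\left(\frac{AB}{\E[q]}-\frac C2\right)+O(\eps^3).$$
Finally, as $c\to0$ we have $\Lambda\to\infty$, and
$$A=\tfrac18\sqrt\Lambda+O(1),\qquad B\geqslant\tfrac16\Lambda-\tfrac18\sqrt\Lambda,\qquad C\leqslant\int2t\,(2\Lambda+2/t^2)\,dt\leqslant5\Lambda.$$
So $AB>C/2$ for small $c$. Since $\E[q]\leqslant1$, the rule $q'$ is strictly better than $q$ for small $\eps$. \qed

\end{document}
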